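\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Eigenvalues of periodically modulated Jacobi matrices at critical
coupling by asymptotic analysis uniform up to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Jacobi matrices whose entries are periodically modulated powers
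$n^\alpha$, $0<\alpha\le1$, in the Jordan block case, where the spectrum is known
to be discrete on a half-line. For every period we give a necessary and
sufficient condition for the eigenvalues to accumulate at the end point of this
half-line. Whenever they do, we prove a quantization rule valid to all orders. We
also count the large eigenvalues with a bounded error. For the matrices of
Naboko, Pchelintseva and Silva, and all $\alpha\in(0,1)$, the positive
eigenvalues form a two-sided sequence with complete asymptotic expansions at zero
and at infinity.
\end{abstract}

\noindent{\small Mathematics Subject Classification: 47B36, 47A75, 39A06, 34E20.\\
Keywords: Jacobi matrices; double root case; accumulation of eigenvalues;
uniform asymptotics.}

\section{Introduction}

Given numbers $b_n>0$ and $q_n\in\R$, let $J$ be the closed operator in
$l_2(\mathbb N)$ generated by the matrix
\[
\begin{pmatrix}
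q_1&b_1&0&\cdots\\ b_1&q_2&b_2&\\ 0&b_2&q_3&\ddots\\ \vdots&&\ddots&\ddots
\end{pmatrix}.
\]
We study its spectrum through the equation
\begin{equation}\label{eq:rec}
b_{n-1}f_{n-1}+q_nf_n+b_nf_{n+1}=\lambda f_n,\qquad n>1.
\end{equation}
The solution with $f_1=1$ and $q_1f_1+b_1f_2=\lambda f_1$, which consists of the
polynomials of the first kind, is denoted by $\{f_n^*(\lambda)\}$.

If the entries are periodic sequences multiplied by $n^\alpha$, the spectral type
of $J$ depends on the position of zero relative to the bands of a periodic
matrix \cite{JN}. A spectral phase transition occurs when zero is a band edge.
Naboko, Pchelintseva and Silva \cite{NPS} treated the critical family
\begin{equation}\label{eq:family}
b_n=c_nn^\alpha,\qquad q_n=n^\alpha,\qquad c_{n+2}=c_n>0,
\end{equation}
with $|c_1-c_2|=1$ and $1/3<\alpha<1/2$. From asymptotics of the solutions of
\eqref{eq:rec}, uniform on compact subsets of $\R_+=(0,\infty)$, they deduced
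that the positive spectrum is discrete. They named the rate of accumulation of
the eigenvalues as a further problem.

\'Swiderski and Trojan \cite{ST1,ST2} later proved, for a large class of matrices
of arbitrary period, that the spectrum is absolutely continuous on a half-line
and discrete on the complementary one. Their class contains all the matrices
considered below, so discreteness itself is known. Their theorems do not say
whether the discrete spectrum is finite near the threshold, nor where it lies.
The same is true of the recent application to Rabi models in \cite{SZ}.

The present work answers these two questions. Consider first \eqref{eq:family}
with $|c_1-c_2|=1$ and any $\alpha\in(0,1)$, and put $\gamma=1/(2-2\alpha)$. We
show that the positive eigenvalues form an increasing sequence
$\{\lambda_k\}_{k\in\mathbb Z}$ running from $0$ to $\infty$, and that, as
$k\to+\infty$,
\begin{align}
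k&\sim\sum_{j=0}^\infty(S_j+\ell_j\log\lambda_{-k})\,\lambda_{-k}^{(2j-1)\gamma}
 +\sum_{j=0}^\infty\delta_j\lambda_{-k}^{\,j},\label{eq:i-zero}\\
\lambda_k&\sim\Bigl(\frac{k}{S_\infty}\Bigr)^{\alpha}
 \Bigl(1+\sum_{j=1}^\infty a_jk^{-j}\Bigr).\label{eq:i-inf}
\end{align}
Here $\ell_j=0$ unless $(2j-1)\gamma$ is a positive integer, and
\begin{equation}\label{eq:i-const}
S_0=\frac12\sqrt{\frac{\alpha}{\pi c_1c_2}}\,
\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\frac32)}\Bigl(\frac\alpha2\Bigr)^\gamma,
\qquad
S_\infty=\frac1{2\pi}\int_0^\pi
\frac{d\theta}{(1+|c_1+c_2e^{i\theta}|)^{1/\alpha}}.
\end{equation}
In particular, uniformly over all intervals $[\lambda',\lambda'']\subset\R_+$,
\begin{equation}\label{eq:i-count}
\#\bigl(\sigma(J)\cap[\lambda',\lambda'']\bigr)
=\Bigl[S_\infty\lambda^{1/\alpha}-S_0\lambda^{-\gamma}\Bigr]_{\lambda'}^{\lambda''}+O(1).
\end{equation}

These formulae are special cases of results for arbitrary period,
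$0<\alpha\le1$, and entries with lower order terms. The main one is
Theorem~\ref{thm:threshold}. It shows that two explicit constants decide between
power-like accumulation at the threshold, geometric accumulation, and no
accumulation. All borderline values are covered, and in the first two cases the
expansion is complete. Theorem~\ref{thm:large} counts the large eigenvalues with
a bounded error. It also expands them to all orders when the positive bands of
the periodic matrix do not touch. We make no claim about such expansions when
they do.

The earlier quantitative results that we know concern particular models. For
\eqref{eq:family} with $\alpha=1$, $c_1+c_2=1$ and $c_1\ne c_2$, Simonov
\cite{Sim} showed that there is at least one eigenvalue below the threshold
$1/2$, and that there are at most $1/t$ below $1/2-t$. By
Corollary~\ref{cor:family} their number is
$\frac{|c_1-c_2|}{4\pi\sqrt{c_1c_2}}\log\frac1t+O(1)$. Damanik and Naboko
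\cite{DN} estimated the large eigenvalues of another two-periodic model. Bound
states of the critical two-photon Rabi model have been studied in the physics
literature by means of a differential equation special to that model, see
\cite{LBC}. For the Schr\"odinger equation with a Coulomb tail, the counterpart
of \eqref{eq:i-zero} is the Rydberg--Ritz formula \cite{Sea}. The constant $-1/4$
in our criterion is Kneser's; see \cite{LT} for Jacobi operators below the
essential spectrum and \cite{Sch} for perturbed periodic differential operators.

The difficulty at the threshold is that \eqref{eq:rec} has a turning point which
escapes to infinity, while the first entries of $J$ continue to influence every
eigenvalue. The argument has the following steps.
\begin{enumerate}
\item \textbf{Formal reduction.} By a normal form procedure, the transfer matrices
over a period are made to agree, to any prescribed order, with those of an
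equation $y''=Qy$.
\item \textbf{Majorant and minorant equations.} The direction of the decaying
solution of \eqref{eq:rec} is trapped between those of the decaying solutions of
$y''=(Q\pm x^{-K})y$. The trapping argument is Kelley's \cite{Kel}, as used in
\cite{NPS}. Since our bounds are angles of solutions of differential equations,
they remain valid through the turning point and up to the threshold.
\item \textbf{Phases.} We expand the phase of $\{f_n^*\}$ using analyticity in
$\lambda$, and the phase of the decaying solution using the two equations.
\item \textbf{Quantization.} Comparing the phases gives the eigenvalues near the
threshold.
\item \textbf{Large eigenvalues.} We regard $J$ as a non-elliptic
pseudodifferential system on the circle, split off its elliptic part, and apply
the method of Rozenblum \cite{Roz}.
\end{enumerate}

Section~\ref{sec:prelim} introduces the class of matrices. The five steps occupy
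Sections~\ref{sec:formal}--\ref{sec:large}. The computation of constants is left
to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
\begin{enumerate}
\item Constants, including those implied by $O$, do not depend on $\lambda$ in
the indicated range, nor on the parameter $s\in[-1,1]$ used below. The sign
$\sim$ denotes an asymptotic expansion: the difference between the two sides can
be made smaller than any given power of the small parameter by keeping
sufficiently many terms.
\item A matrix $T\in SL_2(\R)$ acts on the polar angles of nonzero vectors. A
\emph{lift} of this action is an increasing homeomorphism $\phi\mapsto T(\phi)$
of $\R$. It commutes with the shift by $\pi$ and has Lipschitz constant at most
$\|T\|^2$. For
\[
U=\mat1101
\]
we take the lift that fixes $0$. For matrices close to $U$ we take the lift close
to that one.
\end{enumerate}
\end{notation}

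Fix $N\in\mathbb N$ and $0<\alpha\le1$. We assume that, as $n\to\infty$,
\begin{equation}\label{eq:class}
b_n\sim n^\alpha\Bigl(c_n+\sum_{j\ge1}c_n^{(j)}n^{-j}\Bigr),\qquad
q_n\sim n^\alpha\Bigl(d_n+\sum_{j\ge1}d_n^{(j)}n^{-j}\Bigr),
\end{equation}
where all coefficients are real and $N$-periodic in $n$, and $c_n>0$. Then $J$ is
self-adjoint by Carleman's test. Let $J_{\rm per}$ be the two-sided periodic
Jacobi matrix with off-diagonal $c_n$ and diagonal $d_n$. Put
\[
\mathcal M(E)=\mat{\frac{E-d_N}{c_N}}{-\frac1{c_N}}{c_N}0\cdots
\mat{\frac{E-d_1}{c_1}}{-\frac1{c_1}}{c_1}0,\qquad \Delta(E)=\tr\mathcal M(E).
\]
The Jordan block case is the one where $|\Delta(0)|=2$ and
$\mathcal M(0)\ne\pm I$. Equivalently, $|\Delta(0)|=2$ and $\Delta'(0)\ne0$. The
operator $-J$ is unitarily equivalent to the one with entries $b_n,-q_n$. Hence
no generality is lost by assuming that
\begin{equation}\label{eq:edge}
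\Delta(0)=2\varepsilon,\qquad \varepsilon\Delta'(0)>0,\qquad \varepsilon=\pm1.
\end{equation}
Thus zero is the right end of a band and is followed by an open gap. Let $\psi$
be the real solution of $J_{\rm per}\psi=0$ with $\psi_{n+N}=\varepsilon\psi_n$
and $\sum_{n=1}^N\psi_n^2=1$; it is unique up to sign. Define
\begin{equation}\label{eq:kappa}
\kappa=\sum_{n=1}^N\Bigl[\Bigl(d_n^{(1)}+\frac\alpha2d_n\Bigr)\psi_n^2
+2c_n^{(1)}\psi_n\psi_{n+1}\Bigr],\qquad
\lambda_*=\begin{cases}0,&\alpha<1,\\ \kappa,&\alpha=1.\end{cases}
\end{equation}
We call $\lambda_*$ the threshold. By \cite[Thm.~A]{ST2} the essential spectrum
of $J$ is $(-\infty,\lambda_*]$, although we shall not need this.

Set $\omega_n=(n-\frac12)^\alpha$, $\tilde b_n=b_n/\sqrt{\omega_n\omega_{n+1}}$
and $g_n=\sqrt{\omega_n}f_n$. In terms of $\vec g_n=(g_{n+1},\tilde b_ng_n)^T$,
equation \eqref{eq:rec} reads
\[
\vec g_n=\mathcal B_n(\lambda)\vec g_{n-1},\qquad
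\mathcal B_n(\lambda)=
\mat{\frac{\lambda-q_n}{\omega_n\tilde b_n}}{-\frac1{\tilde b_n}}{\tilde b_n}0.
\]
We use this relation with $n=1$ to define $\vec g_0$. For $f^*$ the vector
$\vec g_0$ is parallel to $(1,0)^T$. Choose a real matrix $\Sigma$ with
$\varepsilon\Sigma^{-1}\mathcal M(0)\Sigma=U$, and let
\[
T_m(\lambda)=\varepsilon\,\Sigma^{-1}\mathcal B_{Nm+N}(\lambda)\cdots
\mathcal B_{Nm+1}(\lambda)\,\Sigma .
\]
These matrices have determinant one and tend to $U$. If $\alpha=1$ or $\kappa=0$,
the limit
\begin{equation}\label{eq:mu}
\mu=\lim_{m\to\infty}\Bigl(m^2\bigl(\tr T_m(\lambda_*)-2\bigr)
-m\bigl([T_m(\lambda_*)]_{11}-1\bigr)\Bigr)
\end{equation}
exists (Appendix~\ref{app:Q}). There are three cases:
\begin{itemize}
\item[(I)] $\alpha<1$ and $\kappa>0$;
\item[(II)] $\alpha=1$ or $\kappa=0$, and moreover $\mu<-1/4$;
\item[(III)] neither (I) nor (II) holds.
\end{itemize}
Put $\tau=1/2$ in case (I). Put $\tau=1$ and $\nu=\sqrt{-\mu-1/4}$ in case (II).
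In both cases let
\begin{equation}\label{eq:exponents}
\beta=2\tau-\alpha\in(0,2),\qquad \gamma_j=\frac{j+\tau-1}{\beta},\quad j\ge0 .
\end{equation}

\begin{remark}\label{rem:shift}
If $\alpha=1$, the operator $J-\kappa$ again satisfies \eqref{eq:class} and
\eqref{eq:edge}. It has the same $\mu$, and its constant \eqref{eq:kappa} is
zero. In Sections~\ref{sec:formal}--\ref{sec:phases} we therefore assume that
$\lambda_*=0$. In particular, $\kappa=0$ if $\alpha=1$.
\end{remark}

\section{Formal reduction to a differential equation}\label{sec:formal}

A function of two variables $u,v$ will also be regarded as a function of
$x,\lambda$ through
\[
u=x^{-1},\qquad v=\lambda x^{-\alpha},
\]
and primes denote derivatives in $x$. By \eqref{eq:class} there is a formal power
series $\mathcal T(u,v)=U+\cdots$, with real coefficients and determinant one,
which has the following property. Its terms of degree at most $k$, evaluated at
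$x=m$, give $T_m(\lambda)$ up to $O(m^{-(k+1)\alpha})$, uniformly for $\lambda$
in bounded subsets of $\mathbb C$.

\begin{lemma}\label{lem:reduction}
Let $K\ge4$ be an integer. There are a real polynomial $Q(u,v)$ without constant
term and a real entire matrix function $G(u,v)$, with $\det G=1$ and $G=I$ at
$u=v=0$, such that
\begin{equation}\label{eq:reduction}
\widetilde T_m(\lambda):=G(m+1,\lambda)^{-1}T_m(\lambda)G(m,\lambda)
=P_m(\lambda)+O(m^{-K-1}),
\end{equation}
uniformly for $\lambda$ in bounded subsets of $\mathbb C$. Here $P_m(\lambda)$
carries the data $(y,y')^T$ of solutions of $y''=Qy$ from $x=m$ to $x=m+1$. The
linear part of $Q$ is $Av-Bu$, where
\begin{equation}\label{eq:AB}
A=|\Delta'(0)|N^{-\alpha},\qquad B=|\Delta'(0)|\kappa/N .
\end{equation}
If $\kappa=0$, the coefficient of $u^2$ in $Q$ is $\mu$.
\end{lemma}

\begin{proof}
The shift $x\mapsto x+t$ replaces a series $F$ by
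\[
F^{[t]}(u,v)=F\bigl(u(1+tu)^{-1},v(1+tu)^{-\alpha}\bigr).
\]
If $F$ is homogeneous of degree $k$, then $F^{[t]}-F$ contains only terms of
higher degree. For a polynomial $Q$ without constant term, let $P_Q(u,v)$ be the
value at $t=1$ of the solution of
\[
\frac{dP}{dt}=\mat01{Q^{[t]}}0P,\qquad P|_{t=0}=I.
\]
It is analytic near the origin, has determinant one, and equals $U$ at the
origin. At $x=m$ it equals $P_m(\lambda)$.

Suppose that $(G^{[1]})^{-1}\mathcal TG=P_Q(I+Z)$ up to terms of degree greater
than $k$, where $Z$ is homogeneous of degree $k$. This holds for $k=1$ with $G=I$
and $Q=0$. Taking determinants gives $\tr Z=0$. Let a traceless matrix $X$ and a
scalar $R$ be homogeneous polynomials of degree $k$. Up to terms of higher
degree, replacing $G$ by $Ge^X$ adds $X-U^{-1}XU$ to $Z$, while
\begin{equation}\label{eq:C0}
P_{Q+R}=P_Q(I+RC_0),\qquad
C_0=\int_0^1U^{-t}\mat0010U^t\,dt=\mat{-\frac12}{-\frac13}1{\frac12}.
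\end{equation}
Take $R=Z_{21}$, so that $RC_0-Z$ is traceless and upper triangular. Since
\[
X-U^{-1}XU=\mat{X_{21}}{X_{21}-2X_{11}}0{-X_{21}},
\]
we can choose $X$ with $Z+X-U^{-1}XU=RC_0$. This gives the hypothesis for $k+1$.
Stopping when $(k+1)\alpha\ge K+1$, we obtain \eqref{eq:reduction}. The
coefficients of $Q$ are computed in Appendix~\ref{app:Q}.
\end{proof}

The substitution $\vec g_{Nm}=\varepsilon^m\Sigma\,G(m,\lambda)Y_m$, $m\ge1$,
turns \eqref{eq:rec} into
\begin{equation}\label{eq:Y}
Y_{m+1}=\widetilde T_m(\lambda)Y_m .
\end{equation}
We write $Y_m^*(\lambda)$ for the solution that corresponds to $f^*$.

\section{Majorant and minorant equations}\label{sec:trap}

For $s\in[-1,1]$ consider
\begin{equation}\label{eq:ode}
y''=Q_sy,\qquad Q_s=Q+sx^{-K}.
\end{equation}
The polar angle $\phi$ of $(y,y')$ satisfies $\phi'=Q_s\cos^2\phi-\sin^2\phi$.

By Remark~\ref{rem:shift}, $Q_s=(A\lambda+o(1))x^{-\alpha}$ as $x\to\infty$,
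locally uniformly in $\lambda>0$. For each such $\lambda$, the Liouville--Green
approximation \cite[Ch.~6]{Olv} provides a decaying solution, unique up to a
factor, and
\begin{equation}\label{eq:decay}
y'/y=-\bigl(\sqrt{A\lambda}+o(1)\bigr)x^{-\alpha/2},\qquad x\to\infty.
\end{equation}
Since $(yy')'=y'^2+Q_sy^2$, this solution has $yy'<0$ on any half-line where
$Q_s>0$. All solutions independent of it are unbounded, so none of them has
$yy'\le0$ on such a half-line.

Let $\phi_s(x,\lambda)$ be the angle of the decaying solution, normalized to tend
to zero as $x\to\infty$. The condition $yy'\le0$ survives limits, so $\phi_s$ is
continuous in $(s,x,\lambda)$. Sturm comparison gives $\phi_1\le\phi_{-1}$.

\begin{proposition}\label{prop:trap}
Let the integer $m_*$ be large enough. Then for every $\lambda\in(0,1]$ equation
\eqref{eq:rec} has a nonzero solution in $l_2(\mathbb N)$. The angles
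$\vartheta_m(\lambda)$ of the corresponding vectors $Y_m$ can be chosen so that
$\vartheta_{m+1}=\widetilde T_m(\vartheta_m)$ and
\begin{equation}\label{eq:trap}
\phi_1(m,\lambda)\le\vartheta_m(\lambda)\le\phi_{-1}(m,\lambda),
\qquad m\ge m_*,\quad 0<\lambda\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_{m,s}$ be the transfer matrix of \eqref{eq:ode} from $m$ to $m+1$. If $y$
is the solution with data $(\cos\phi,\sin\phi)$ at $m$, then
$(y\,\partial_sy'-y'\partial_sy)'=x^{-K}y^2$. Hence
\[
\partial_sP_{m,s}(\phi)=\frac{\int_m^{m+1}x^{-K}y^2\,dx}{y(m+1)^2+y'(m+1)^2}
\ge cm^{-K}.
\]
The constant $c>0$ is uniform because $Q_s$ is bounded. Together with
\eqref{eq:reduction}, this shows that for $m\ge m_*$ and $0<\lambda\le1$
\[
P_{m,-1}(\phi)\le\widetilde T_m(\phi)\le P_{m,1}(\phi),\qquad\phi\in\R.
\]
Thus the intervals $I_m=[\phi_1(m,\lambda),\phi_{-1}(m,\lambda)]$ satisfy
$\widetilde T_m(I_m)\supset I_{m+1}$. Their preimages in $I_{m_*}$ are nested
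compact intervals. A common point of these gives an orbit obeying
\eqref{eq:trap}.

Now fix $\lambda$. By \eqref{eq:decay}, \eqref{eq:trap} and
$\widetilde T_m=U+O(m^{-\alpha})$, the ratio of the first components of $Y_{m+1}$
and $Y_m$ is $1-(\sqrt{A\lambda}+o(1))m^{-\alpha/2}$. So $Y_m$ decays faster than
any power. The matrices $\mathcal B_n$ are bounded, and therefore $f_n$ does too.
\end{proof}

Choose an angle $\chi_{m_*}(\lambda)$ of $Y^*_{m_*}(\lambda)$ that is continuous
on $[0,1]$, and put
\[
\chi_{m+1}=\widetilde T_m(\chi_m),\qquad
\Theta(\lambda)=\vartheta_{m_*}(\lambda)-\chi_{m_*}(\lambda).
\]
The first assertion below is contained in \cite{ST1}. We include a short proof.

\begin{proposition}\label{prop:label}
The spectrum of $J$ in $\R_+$ is discrete. The function $\Theta$ is continuous on
$(0,1]$ and takes each value in $\pi\mathbb Z$ at most once. A point
$\lambda\in(0,1]$ is an eigenvalue if and only if
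$\Theta(\lambda)\in\pi\mathbb Z$.
\end{proposition}

\begin{proof}
Let $\mathcal I\subset\R_+$ be a compact interval. For $\lambda\in\mathcal I$ and
large $x$ we have $Q\ge cx^{-\alpha}$. Then all entries of $P_m$ are at least
$c'm^{-\alpha}$, and so $\widetilde T_m$ has positive entries for $m\ge m_0$. Its
lift maps each interval $[j\pi,j\pi+\frac\pi2]$ into itself. Consequently the
angle of $Y_m^*$ stays within $2\pi$ of that of $Y_{m_0}^*$. The oscillation over
$\mathcal I$ of the angle of the corresponding vector $\vec g_{Nm}$ is therefore
bounded in $m$.

This angle is strictly monotone in $\lambda$ by the Christoffel--Darboux formula.
Hence $f^*_{Nm}$ has a bounded number of zeros in $\mathcal I$. Every
neighborhood of a point of $\sigma(J)$ contains a zero of $f_n^*$ for all large
$n$. So the interior of $\mathcal I$ contains finitely many points of
$\sigma(J)$.

It follows that the Weyl function
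$\mathfrak m(\lambda)=\langle(J-\lambda)^{-1}e_1,e_1\rangle$ is meromorphic near
$\R_+$. The $l_2$ solution of \eqref{eq:rec} is unique up to a factor, and its
vector $\vec g_0$ is parallel to $(\omega_1\mathfrak m(\lambda),-1)^T$. Thus
$\vartheta_m(\lambda)$ is continuous modulo $\pi$. By \eqref{eq:trap} it lies in
$(-\frac\pi2,0)$ for large $m$, locally uniformly in $\lambda$. So it is
continuous, and the same is true of $\Theta$.

The relation $\Theta\in\pi\mathbb Z$ means exactly that $f^*\in l_2(\mathbb N)$.
The poles of $\mathfrak m$ are simple and have negative residues. Hence the line
spanned by $(\omega_1\mathfrak m,-1)^T$ crosses the line spanned by $(1,0)^T$ in
the same sense at every eigenvalue. The map $\vec g_0\mapsto Y_{m_*}$ has constant
determinant, so $\Theta$ always crosses $\pi\mathbb Z$ in the same direction. A
continuous function cannot cross one level twice in succession in the same
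direction.
\end{proof}

\section{Uniform asymptotics of the generalized eigenvectors}\label{sec:phases}

In this section (I) or (II) holds. Fix $M\in\mathbb N$ and take $K=4M+2$. Put
$z=\lambda x^\beta$, so that $v=u^{2\tau}z$. Then $u^{-2\tau}Q$ is a polynomial in
$u$ and $z$. At $u=0$ it equals $Az-B$ in case (I), and $Az+\mu$ in case (II).

For any nonvanishing $p$, the functions $p^{-1/2}\exp(\pm i\int p\,dx)$ solve
\begin{equation}\label{eq:r}
w''=(Q+r)w,\qquad\text{where}\quad r=p^{1/2}(p^{-1/2})''-p^2-Q .
\end{equation}
We first choose $p$ so that $r$ is small.

\begin{lemma}\label{lem:p}
There are $z_1>0$ and functions $p_j$, analytic for $|z|<2z_1$ and real for real
$z$, with $\re p_0>0$, such that
\begin{equation}\label{eq:p}
p(x,\lambda)=\sum_{j=0}^Kx^{-\tau-j}p_j(\lambda x^\beta)
\end{equation}
gives $r=O(x^{-K})$ as $x\to\infty$, uniformly for $|z|\le z_1$.

In case {\rm(II)}, $p_0(0)=\nu$. In case {\rm(I)}, $p_0=\sqrt{B-Az}$, and each
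$p_j/p_0$ is a real rational function with no finite pole other than $B/A$. In
the latter case the estimate of $r$ also holds for $\re x>0$, uniformly for $z$
in compact sets that avoid $B/A$.
\end{lemma}

\begin{proof}
On functions of $(u,z)$, the operator $D=x\,d/dx$ acts as
$\beta z\partial_z-u\partial_u$. Thus $u^{-2\tau}r$ is analytic in $(u,z)$ near
$u=0$ wherever the $p_j$ are analytic and $p_0\ne0$. It suffices to solve $r=0$
by a formal series in $u$ and to truncate it.

In case (I), the term $p^{1/2}(p^{-1/2})''$ is $O(u^2)$. Order $u$ gives
$p_0^2=B-Az$. Order $u^{j+1}$ expresses $2p_0p_j$ as a real polynomial in $z$,
$p_0^{\pm2}$, the quotients $p_i/p_0$ with $i<j$, and their derivatives. The
claim follows by induction.

In case (II), write $p=u\rho^{-2}$ with $\rho=\sum_ju^j\rho_j(z)$. The equation
$r=0$ becomes
\[
D^2\rho=\bigl(x^2Q+\tfrac14\bigr)\rho+\rho^{-3},\qquad
x^2Q+\tfrac14=Az-\nu^2+O(u).
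\]
The equation $(\beta z\partial_z)^2y=(Az-\nu^2)y$ has solutions
$y_\pm=z^{\pm i\nu/\beta}F_\pm(z)$, with $F_\pm$ entire and $F_\pm(0)=1$. They are
conjugate for $z>0$, and $\im(y_-Dy_+)=\nu$. Therefore
$\rho_0=(F_+F_-/\nu)^{1/2}$ solves the equation at order $u^0$. At order $u^j$ we
must solve
\[
\bigl[(\beta z\partial_z-j)^2+\nu^2-Az+3\rho_0^{-4}\bigr]\rho_j=h_j,
\]
where $h_j$ is a real polynomial in $z,\rho_0^{\pm1},\rho_1,\dots,\rho_{j-1}$. The
origin is a regular singular point. The indicial polynomial
$(\beta k-j)^2+4\nu^2$ has no real zero $k$. So there is a unique power series
solution. It is real, and it converges in any disc about $0$ where
$F_+F_-\ne0$.
\end{proof}

Take $m_*$ so large that $\re p\ge cx^{-\tau}$ for $x\ge m_*$ and $|z|\le z_1$.
Let
\[
\xi(x,\lambda)=\int_{m_*}^xp\,dx,\qquad
W(x,\lambda)=\mat{p^{-1/2}\cos\xi}{p^{-1/2}\sin\xi}
{(p^{-1/2}\cos\xi)'}{(p^{-1/2}\sin\xi)'} .
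\]
This is a fundamental matrix of \eqref{eq:r} with determinant one. Moreover,
$W^{\pm1}=O(x^{1/2})$ as long as $\im\xi$ is bounded.

Choose a lift of $W$ that is continuous on the simply connected set $x\ge m_*$,
$0\le\lambda\le z_1x^{-\beta}$. If $\phi$ is an angle attached to the point $x$,
we call $\hat\phi=W(x,\lambda)^{-1}(\phi)$ its \emph{phase}. Phases will be
compared at
\[
m_\lambda=\lfloor\lambda^{-1/4}\rfloor,\qquad\text{for which}\quad
m_\lambda^{2-K}=O(\lambda^M).
\]

\begin{proposition}\label{prop:inner}
There is a real polynomial $\Upsilon$ such that
$\hat\chi_{m_\lambda}(\lambda)=\Upsilon(\lambda)+O(\lambda^M)$ as $\lambda\to0+$.
\end{proposition}

\begin{proof}
Let $\mathbb D_m$ be the complex disc $|\lambda|\le z_1m^{-2}$. For
$\lambda\in\mathbb D_m$ and $m_*\le x\le m$ we have $|z|\le z_1$ and
$\im\xi=O(|\lambda|m^{1+\beta-\tau})=O(1)$. The vectors
$Z_m(\lambda)=W(m,\lambda)^{-1}Y^*_m(\lambda)$ are analytic on $\mathbb D_m$. On
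$\mathbb D_{m+1}$, Lemmas~\ref{lem:reduction} and \ref{lem:p} give
\begin{equation}\label{eq:close}
\widetilde T_m-W(m+1,\lambda)W(m,\lambda)^{-1}=O(m^{-K}),
\end{equation}
and hence $Z_{m+1}=(I+O(m^{1-K}))Z_m$. So $Z_m$ is bounded on $\mathbb D_m$
uniformly in $m$, and $Z_m(0)$ has a nonzero limit.

Let $Z_m^{(j)}$ be the Taylor coefficients of $Z_m$. Cauchy's estimate gives
$Z_{m+1}^{(j)}-Z_m^{(j)}=O(m^{2j+1-K})$. For $j<2M$ there are thus real vectors
$Z^{(j)}$ with $Z_m^{(j)}=Z^{(j)}+O(m^{2j+2-K})$. Since
$\lambda m_\lambda^2\le\lambda^{1/2}$, Taylor's formula yields
\[
Z_{m_\lambda}(\lambda)=\sum_{j<2M}Z^{(j)}\lambda^j
+O\bigl(m_\lambda^{2-K}+(\lambda m_\lambda^2)^{2M}\bigr)
=\sum_{j<2M}Z^{(j)}\lambda^j+O(\lambda^M).
\]
Now $\hat\chi_m$ is an angle of $Z_m$, and $Z^{(0)}\ne0$. This proves the
assertion modulo $2\pi$.

For $\lambda\ge0$ in $\mathbb D_{m+1}$, the estimate \eqref{eq:close} also holds
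for the lifts. It gives $\hat\chi_{m+1}-\hat\chi_m=O(m^{1-K})$. Each $\hat\chi_m$
is continuous at $\lambda=0$, so $\hat\chi_{m_\lambda}(\lambda)$ has a limit as
$\lambda\to0+$. The multiple of $2\pi$ is therefore eventually constant.
\end{proof}

Call a function \emph{admissible} if it is a finite real linear combination of the
powers $\lambda^j$ and $\lambda^{\gamma_j}$, $j\ge0$, and of those functions
$\lambda^{\gamma_j}\log\lambda$ for which $\gamma_j$ is a nonnegative integer.

\begin{proposition}\label{prop:outer}
There is an admissible function $\Xi$ such that
$\hat\vartheta_{m_\lambda}(\lambda)=\Xi(\lambda)+O(\lambda^M)$ as $\lambda\to0+$.
Its leading term is $-\frac\nu\beta\log\lambda$ in case {\rm(II)}. In case
{\rm(I)} it is
\begin{equation}\label{eq:action}
\lambda^{\gamma_0}\int_0^{t_0}\sqrt{Bt^{-1}-At^{-\alpha}}\,dt,
\qquad t_0=(B/A)^{1/\beta}.
\end{equation}
\end{proposition}

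\begin{proof}
By \eqref{eq:trap}, it is enough to prove the formula for
$\hat\phi_s(m_\lambda,\lambda)$, with $\Xi$ independent of $s$. Put
\[
h=\lambda^{1/\beta},\qquad x=t/h,\qquad t_1=z_1^{1/\beta},\qquad x_1=t_1/h .
\]
Then $z=t^\beta$, $h^{j+\tau-1}=\lambda^{\gamma_j}$ and $h^{K-2}=O(\lambda^M)$.
Also $m_\lambda<x_1$ for small $\lambda$.

If $y$ solves \eqref{eq:ode}, the vector $Z=W^{-1}(y,y')^T$ obeys
$Z'=O(x^{1-K})Z$ on $[m_*,x_1]$. Hence $\hat\phi_s$ changes by $O(\lambda^M)$
between $m_\lambda$ and $x_1$. The function $\hat\phi_s(x_1,\lambda)$ is
continuous in $(s,\lambda)$. So it suffices to find it modulo $\pi$, uniformly in
$s$.

We begin with $\xi(x_1,\lambda)$. Write $p_j(z)=\sum_kp_{jk}z^k$ and
$e_{jk}=\beta(k-\gamma_j)$. Integrating \eqref{eq:p} term by term, we get
\begin{equation}\label{eq:xi}
\xi(x_1,\lambda)=\sum_{e_{jk}\ne0}\frac{p_{jk}}{e_{jk}}
\bigl(t_1^{e_{jk}}\lambda^{\gamma_j}-m_*^{e_{jk}}\lambda^k\bigr)
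+\sum_{e_{jk}=0}p_{jk}\lambda^k
\Bigl(\log\frac{t_1}{m_*}-\frac{\log\lambda}\beta\Bigr).
\end{equation}
Here $0\le j\le K$, and the series in $k$ converge. This is an admissible function
up to $O(\lambda^M)$. Its leading term is
$\lambda^{\gamma_0}\int_0^{t_1}\sqrt{Bt^{-1}-At^{-\alpha}}\,dt$ in case (I), and
$-\frac\nu\beta\log\lambda$ in case (II). It remains to expand $\hat\phi_s-\xi$ at
$x_1$.

\smallskip
\emph{Case} (II). With $\eta=sh^{K-2}$, equation \eqref{eq:ode} becomes
\[
y_{tt}=Vy,\qquad V=At^{-\alpha}+\mu t^{-2}+hV_1(t,h)+\eta t^{-K}.
\]
Here $V_1$ is a polynomial in $h$ whose coefficients are $O(t^{-\alpha})$ for
$t\ge t_1$. Fix a large $t_2$. For small complex $(h,\eta)$, the form
$\int_{t_2}^\infty(|y_t|^2+V|y|^2)\,dt$ is bounded and coercive in the norm given
by $\int_{t_2}^\infty(|y_t|^2+t^{-\alpha}|y|^2)\,dt$. It is a polynomial in
$(h,\eta)$. By the Lax--Milgram lemma, the solution of finite norm with
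$y(t_2)=1$ is analytic in $(h,\eta)$ near the origin. This is the decaying
solution, and its Cauchy data at $t_1$ are analytic as well.

By the definition of $W$, the difference $\hat\phi_s-\xi$ is, modulo $\pi$, the
angle of the nonzero vector
\[
\Bigl(h^{-1}p\,y,\ y_t+\frac{p_t}{2p}\,y\Bigr),\qquad\text{where}\quad
h^{-1}p=\sum_{j=0}^Kh^jt^{-1-j}p_j(t^\beta).
\]
At $t_1$ this angle is analytic in $(h,\eta)$. So it equals a real polynomial in
$h$, independent of $s$, up to $O(h^{K-2})$. Since $h^j=\lambda^{\gamma_j}$, this
case is settled.

\smallskip
\emph{Case} (I). We pass around the turning point $t_0$ in the complex plane, as
in the classical phase integral method \cite{FF}. Fix a small $a>0$ and put
$t_2=t_0+a$, $t_3=t_0-a+ia$, and $x_i=t_i/h$. Let $\mathcal C_1$ be the polygonal
path $t_1\to t_0-a\to t_3$, and let $\mathcal C_2$ be the segment $t_2\to t_3$.

Continue $p$, $\xi$ and $w_\pm=p^{-1/2}e^{\mp i\xi}$ along $\mathcal C_1$, and then
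backwards along $\mathcal C_2$. On both paths
\[
p=h^{1/2}\bigl(\sqrt{Bt^{-1}-At^{-\alpha}}+O(h)\bigr),\qquad p'/p=O(h).
\]
On the real part of $\mathcal C_1$ we have $p>0$. On the two other segments
$\arg p$ is close to $\frac12\arg(t_0-t)$. The latter lies in $[-\frac\pi8,0]$ on
the vertical segment, and in $[-\frac\pi2,-\frac\pi8]$ on $\mathcal C_2$. The
directions of these segments have arguments $\frac\pi2$ and $\pi-\arctan\frac12$,
respectively. So $\im(p\,dx)\ge0$, and $|w_-/w_+|$ does not increase along either
path.

Let $y$ be a real decaying solution of \eqref{eq:ode}. It is analytic for
$\re x>0$. Define functions $k_\pm$ by $y=k_+w_++k_-w_-$ and
$y'=k_+w_+'+k_-w_-'$. Variation of constants gives
\[
|k_\pm'w_\pm|=\frac{|sx^{-K}-r|}{2|p|}\,|y|.
\]
Thus $\mathfrak n=|k_+|+|k_-w_-/w_+|$ satisfies, along either path,
\[
d\mathfrak n\le Ch^{K-3/2}\,\mathfrak n\,|dt|,\qquad
|dk_+|\le Ch^{K-3/2}\,\mathfrak n\,|dt| .
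\]

We claim that $\mathfrak n\le3|k_+|$ at both initial points. At $x_1$ this holds
because $k_-w_-=\overline{k_+w_+}$. At $x_2$, Lemma~\ref{lem:p} shows that
$p=-i|p|$ and that $w_\pm'/w_\pm=\mp|p|-p'/(2p)$ is real. So the numbers
$X_\pm=k_\pm w_\pm$ are real there. For $t\ge t_2$ we have
$Q_s=ht^{-\alpha}(A-Bt^{-\beta}+O(h))>0$. Therefore, at $x_2$,
\[
0>yy'=|p|(X_-^2-X_+^2)+O(h)(X_++X_-)^2 .
\]
Since $h/|p|\to0$, we get $|X_-|\le2|X_+|$, as claimed.

By Gronwall's inequality, both $k_+(x_1)$ and $k_+(x_2)$ are equal to
$k_+(x_3)(1+O(\lambda^M))$. At $x_1$ we have
$y=2|k_+|p^{-1/2}\cos(\xi-\arg k_+)$, with the corresponding formula for $y'$, so
$\hat\phi_s\equiv\arg k_+$ modulo $\pi$. At $x_2$ the number $k_+w_+$ is real, and
$\arg w_+=\frac\pi4-\re\xi$. Hence, modulo $\pi$,
\begin{equation}\label{eq:connection}
\hat\phi_s(x_1,\lambda)\equiv\xi(x_1,\lambda)-\frac\pi4
+\sum_{j=0}^K\lambda^{\gamma_j}\re\int_{t_1}^{t_2}t^{-j-\frac12}p_j(t^\beta)\,dt
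+O(\lambda^M),
\end{equation}
where the integrals pass above $t_0$. The term with $j=0$ is
$\lambda^{\gamma_0}\int_{t_1}^{t_0}\sqrt{Bt^{-1}-At^{-\alpha}}\,dt$. Combining
\eqref{eq:connection} with \eqref{eq:xi} finishes the proof.
\end{proof}

\section{Discrete spectrum near the threshold}\label{sec:threshold}

We can now prove the main result. The constants in it are those of
\eqref{eq:kappa}--\eqref{eq:exponents}.

\begin{theorem}\label{thm:threshold}
Let $0<\alpha\le1$, and let $J$ satisfy \eqref{eq:class} and \eqref{eq:edge}. The
spectrum of $J$ in $(\lambda_*,\infty)$ is discrete. It accumulates at
$\lambda_*$ if and only if {\rm(I)} or {\rm(II)} holds.

In these two cases, let $\lambda_*+\Lambda_1>\lambda_*+\Lambda_2>\cdots$ be the
eigenvalues in $(\lambda_*,\lambda_*+1)$. There are real numbers
$S_j,\ell_j,\delta_j$ such that
\begin{equation}\label{eq:quant}
k\sim\sum_{j=0}^\infty(S_j+\ell_j\log\Lambda_k)\Lambda_k^{\gamma_j}
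+\sum_{j=0}^\infty\delta_j\Lambda_k^j,\qquad k\to\infty,
\end{equation}
and $\ell_j=0$ unless $\gamma_j$ is a nonnegative integer. In case {\rm(I)}, with
$\gamma=1/(2-2\alpha)$,
\begin{equation}\label{eq:caseI}
\Lambda_k=\Bigl(\frac{S_0}{k-\delta_0+o(1)}\Bigr)^{2-2\alpha},\qquad
S_0=\frac1N\sqrt{\frac{|\Delta'(0)|}\pi}\,
\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\frac32)}\,\kappa^{\gamma+\frac12}.
\end{equation}
In case {\rm(II)}, for some $C>0$,
\begin{equation}\label{eq:caseII}
\Lambda_k=(C+o(1))\exp\Bigl(-\frac{\pi(2-\alpha)k}{\sqrt{-\mu-1/4}}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:shift} we may take $\lambda_*=0$. Discreteness was shown in
Proposition~\ref{prop:label}.

In case (III), either $B<0$, or $B=0$ and $\mu\ge-1/4$. Since $\partial_vQ>0$ near
$u=v=0$, there is $x_0$ such that
\[
Q_s\ge-\frac1{4x^2}-\frac1{4x^2\log^2x},\qquad x\ge x_0,\quad 0<\lambda\le1 .
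\]
The equation with the potential on the right has the positive solution
$\sqrt{x\log x}$. By Sturm's theorem, the number of zeros in $[m_*,\infty)$ of a
nonzero solution of \eqref{eq:ode} is bounded uniformly in $\lambda$. Hence
$\phi_{\pm1}(m_*,\lambda)$ are bounded, and by \eqref{eq:trap} so is $\Theta$.
Proposition~\ref{prop:label} shows that $(0,1]$ contains finitely many
eigenvalues.

Now let (I) or (II) hold, and fix $M$. By Propositions~\ref{prop:inner} and
\ref{prop:outer},
\[
\hat\vartheta_{m_\lambda}(\lambda)-\hat\chi_{m_\lambda}(\lambda)
=\Xi(\lambda)-\Upsilon(\lambda)+O(\lambda^M).
\]
The two phases on the left are obtained from $\vartheta_{m_*}$ and $\chi_{m_*}$ by
the same increasing map, which commutes with the shift by $\pi$. So the left-hand
side differs from $\Theta(\lambda)$ by less than $\pi$, and it equals
$\Theta(\lambda)$ whenever $\Theta(\lambda)\in\pi\mathbb Z$. In particular
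$\Theta\to+\infty$ as $\lambda\to0+$.

By Proposition~\ref{prop:label} and the intermediate value theorem, the
eigenvalues accumulate at zero, and $\Theta(\Lambda_k)=\pi(k+k_0)$ for large $k$,
with a fixed integer $k_0$. Therefore
\[
\pi k=\Xi(\Lambda_k)-\Upsilon(\Lambda_k)-\pi k_0+O(\Lambda_k^M).
\]
The right-hand side is an admissible function of $\Lambda_k$, up to the error.
Such a relation along a sequence tending to zero determines the coefficients of
$\lambda^a$ and $\lambda^a\log\lambda$ for all $a<M$. So these coefficients do not
depend on $M$, and \eqref{eq:quant} follows.

All terms other than the leading and the constant ones tend to zero. This gives
\eqref{eq:caseII} and the first formula in \eqref{eq:caseI}. Finally, the integral
in \eqref{eq:action} equals
\[
\sqrt{Bt_0}\int_0^1t^{-1/2}\sqrt{1-t^{1-\alpha}}\,dt
=\sqrt{\pi Bt_0}\,\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\frac32)},
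\]
and $t_0=\kappa^{2\gamma}/N$ by \eqref{eq:AB}. Division by $\pi$ gives $S_0$.
\end{proof}

\begin{remark}
In case (I), the constant $\delta_0$ can be read off from the polynomials at the
threshold, as in quantum defect theory \cite{Sea}. We have
$\xi(x,0)=2\sqrt{Bx}+\xi_0+o(1)$, where $\xi_0$ is the constant term of
\eqref{eq:xi}. Put $\eta_0=\xi_0-\Upsilon(0)$. The proof of
Proposition~\ref{prop:inner} gives
\[
f_n^*(0)=Cn^{\frac14-\frac\alpha2}\Bigl(\psi_n\cos\Bigl(\tfrac2N
\sqrt{|\Delta'(0)|\kappa n}+\eta_0\Bigr)+o(1)\Bigr),\qquad C\ne0.
\]
By \eqref{eq:connection}, $\pi\delta_0\equiv\eta_0-\frac\pi4$ modulo $\pi$.
\end{remark}

\section{Large eigenvalues}\label{sec:large}

Let $H(\theta)$ be the Hermitian $N\times N$ matrix by which $J_{\rm per}$ acts on
sequences with $g_{n+N}=e^{-i\theta}g_n$. By \eqref{eq:edge}, the number
$N_+\ge0$ of its positive eigenvalues does not depend on $\theta$. Denote them by
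$E_1(\theta)\ge\dots\ge E_{N_+}(\theta)$. Their ranges are the positive bands of
$J_{\rm per}$. Put
\[
S^{(l)}=\frac1{2\pi N}\int_0^{2\pi}E_l(\theta)^{-1/\alpha}\,d\theta .
\]

We use the calculus of classical matrix pseudodifferential operators on the circle
\cite[Ch.~18]{Hor}, with covariable $\zeta$, and two known theorems. By the sharp
G\aa rding inequality for systems \cite{LN}, a symmetric operator of order at most
one with nonpositive principal symbol is bounded above. By Seeley's theorem
\cite{See}, if $\mathcal A$ is positive definite and elliptic of order $\alpha$,
with principal symbol $a$, then $\mathcal A^{1/\alpha}$ is classical of order one,
with principal symbol $a^{1/\alpha}$.

The next lemma lets us discard smoothing terms in spite of the essential spectrum.

\begin{lemma}\label{lem:pert}
Let $\mathcal A=\mathcal A_+\oplus\mathcal A_-$ be self-adjoint, where
$\mathcal A_+$ is bounded below with compact resolvent and $\mathcal A_-\le C$.
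Let $R$ be compact and self-adjoint, with $R\mathcal A_+^k$ bounded for every $k$.
Then, with finitely many exceptions on each side, the eigenvalues $\lambda$ of
$\mathcal A_+$ can be paired with the eigenvalues of $\mathcal A+R$ in
$(C+1,\infty)$, counting multiplicity, so that paired eigenvalues differ by
$O(\lambda^{-k})$ for every $k$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ the spectrum of $\mathcal A+tR$ above $C$ is discrete. It lies on
analytic branches with $d\lambda/dt=\langle Rf,f\rangle$, where $f$ is a normalized
eigenvector. The speed is at most $\|R\|$. So a branch that is large at one end of
$[0,1]$ continues to the other end. This defines the pairing.

Write $f=f_1+f_2$, where $f_2$ is the spectral component of $f$ for $\mathcal A$ in
$(\lambda/2,\infty)$. For large $\lambda$ we have $\|Rf_2\|=O(\lambda^{-k})$, and
\[
\tfrac\lambda2\|f_1\|\le\|(\mathcal A-\lambda)f_1\|\le\|Rf\|
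\le\|R\|\,\|f_1\|+\|Rf_2\|.
\]
Hence $\|Rf\|=O(\lambda^{-k})$, and the same bound holds for $d\lambda/dt$.
\end{proof}

\begin{theorem}\label{thm:large}
Let $0<\alpha\le1$, and let $J$ satisfy \eqref{eq:class} and \eqref{eq:edge}. Then
\begin{equation}\label{eq:weyl}
\#\bigl(\sigma(J)\cap(\lambda_*+1,\lambda)\bigr)
=\lambda^{1/\alpha}\sum_{l=1}^{N_+}S^{(l)}+O(1),\qquad\lambda\to+\infty .
\end{equation}
If the positive bands are pairwise disjoint, then all but finitely many of the
eigenvalues above $\lambda_*+1$ can be arranged in $N_+$ sequences with
\begin{equation}\label{eq:series}
\lambda_{l,k}\sim\Bigl(\frac k{S^{(l)}}\Bigr)^\alpha
\Bigl(1+\sum_{j=1}^\infty a_{lj}k^{-j}\Bigr),\qquad k\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Identify $f\in l_2(\mathbb N)$ with
$\sum_{m\ge0}(f_{Nm+1},\dots,f_{Nm+N})^Te^{im\theta}$. Extend $J$ to
$L_2(\mathbb T;\mathbb C^N)$ by letting it multiply the modes with $m<0$ by
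$-|m|^\alpha$. This adds no positive spectrum. By \eqref{eq:class}, the extension
is a classical pseudodifferential operator of order $\alpha$, essentially
self-adjoint on smooth functions. Its principal symbol is
$(N\zeta)^\alpha H(\theta)$ for $\zeta>0$, and $-|\zeta|^\alpha I$ for $\zeta<0$.

\smallskip
\emph{Decoupling.} Complex vector bundles over the circle are trivial. So
conjugation by a smooth unitary matrix function turns $H$ into $H_+\oplus H_-$,
where $H_+>0$ has size $N_+$ and $H_-\le0$. If the positive bands are disjoint, we
make $H_+$ diagonal and regard each $E_l$ as a separate block.

Next conjugate by $e^{iX}$, where $X$ is symmetric of order $-1$. Suppose that for
$\zeta>0$ the off-diagonal blocks have order $\alpha-j$, where $j\ge1$. Adding to
$X$ a term with principal symbol $X_j(\theta)\zeta^{-j}$ changes the conjugated
operator by one with principal symbol
$iN^\alpha[H_+\oplus H_-,X_j]\zeta^{\alpha-j}$. The blocks have disjoint spectra,
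so a Hermitian $X_j$ can be chosen to cancel the off-diagonal part of this order.
After asymptotic summation we obtain a unitarily equivalent operator $\mathcal J$
whose full symbol is block diagonal for $\zeta>0$.

Let $\Pi$ be the projection onto the modes $m\ge1$ of the first $N_+$ components.
It commutes with $\mathcal J$ up to a smoothing operator. Therefore
\[
\mathcal J=\mathcal J_+\oplus\mathcal J_-+R,
\]
where $\mathcal J_+$ and $\mathcal J_-$ are the compressions to the range and the
kernel of $\Pi$, and $R$ is smoothing. The principal symbol of $\mathcal J_-$ is
nonpositive, so $\mathcal J_-$ is bounded above. If $N_+=0$, this finishes the
proof.

Otherwise, extend $\mathcal J_+$ by $|m|^\alpha$ on the modes $m\le0$. The result
is elliptic in $L_2(\mathbb T;\mathbb C^{N_+})$ and has a positive principal
symbol. Thus $\mathcal J_+$ is bounded below and has compact resolvent. By
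Lemma~\ref{lem:pert} and the discreteness in Theorem~\ref{thm:threshold}, it
suffices to prove both assertions for $\mathcal J_+$.

\smallskip
\emph{Proof of \eqref{eq:weyl}.} After changing finitely many eigenvalues, we may
assume that $\mathcal J_+>0$. Put
\[
\mathcal K=NH_+^{1/\alpha},\qquad
\mathcal D=-i\,\mathcal K^{1/2}\,\frac d{d\theta}\,\mathcal K^{1/2}.
\]
Apply Seeley's theorem to the elliptic extension of $\mathcal J_+$. It shows that
$\mathcal D$ differs by a bounded operator from
$\mathcal J_+^{1/\alpha}\oplus(1-\Pi)\mathcal D(1-\Pi)$. The second summand is
bounded above.

The multiplicity of $t$ as an eigenvalue of $\mathcal D$ equals that of $1$ as an
eigenvalue of the monodromy matrix of $dy/d\theta=it\mathcal K^{-1}y$. This matrix
is unitary. Its $N_+$ eigenphases increase strictly with $t$, because
$\mathcal K>0$. By Liouville's formula their sum is
$t\int_0^{2\pi}\tr\mathcal K^{-1}d\theta$. So $\mathcal D$ has
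$t\sum_lS^{(l)}+O(1)$ eigenvalues in $(0,t)$. A bounded perturbation moves every
eigenvalue by a bounded amount. Hence the same count holds for
$\mathcal J_+^{1/\alpha}$, which is \eqref{eq:weyl}.

\smallskip
\emph{Proof of \eqref{eq:series}.} By Lemma~\ref{lem:pert} we may drop the
smoothing off-diagonal entries of $\mathcal J_+$ and treat each diagonal entry
separately. We follow the method of \cite{Roz}. Extend the $l$-th entry by
$-|m|^\alpha$ on the modes $m\le0$. Apply the unitary operator induced by the
diffeomorphism of the circle whose derivative is $E_l^{-1/\alpha}/(NS^{(l)})$. For
$\zeta>0$ the principal symbol becomes $(\zeta/S^{(l)})^\alpha$.

Suppose that, for $\zeta>0$, the operator is a real Fourier multiplier plus a term
with principal symbol $g(\theta)\zeta^{\alpha-j}$, where $j\ge1$. By symmetry $g$
is real. Conjugate by $e^{iX}$, where $X$ is symmetric with principal symbol
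$\varphi(\theta)\zeta^{1-j}$; for $j=1$ take multiplication by $\varphi$. This
replaces $g$ by $g+\alpha(S^{(l)})^{-\alpha}\,d\varphi/d\theta$, which is constant
for a suitable periodic $\varphi$.

After asymptotic summation, the operator is a direct sum up to a smoothing term.
The summand on the modes $m\le0$ is bounded above. The summand on the modes
$m\ge1$ is diagonal, and its entries have expansions of the form
\eqref{eq:series}. Lemma~\ref{lem:pert} completes the proof.
\end{proof}

We finally return to the family \eqref{eq:family} and treat both of its transition
boundaries.

\begin{corollary}\label{cor:family}
Let $J$ be given by \eqref{eq:family}.
\begin{enumerate}
\item Suppose that $|c_1-c_2|=1$. If $0<\alpha<1$, the positive spectrum is an
increasing sequence $\{\lambda_k\}_{k\in\mathbb Z}$ of simple eigenvalues, and
\eqref{eq:i-zero}--\eqref{eq:i-count} hold. If $\alpha=1$, the eigenvalues above
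$1/2$ do not accumulate at $1/2$, and they obey \eqref{eq:i-inf}.
\item Suppose that $c_1+c_2=1$. If $0<\alpha<1$, the negative spectrum is finite.
If $\alpha=1$, the spectrum below $1/2$ is infinite if and only if $c_1\ne c_2$. In
that case its points $\lambda_1<\lambda_2<\cdots$ satisfy
\[
\frac12-\lambda_k=(C+o(1))\exp\Bigl(-\frac{4\pi\sqrt{c_1c_2}}{|c_1-c_2|}\,k\Bigr),
\qquad C>0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:threshold} and \ref{thm:large}, with the constants found in
Appendix~\ref{app:family}, to $J$ in the first case and to $-J$ in the second. A
shift of the index preserves the form of \eqref{eq:quant} and \eqref{eq:series}.
The two expansions give $k=S_\infty\lambda_k^{1/\alpha}-S_0\lambda_k^{-\gamma}+O(1)$
for all $k\in\mathbb Z$, and this implies \eqref{eq:i-count}.
\end{proof}

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

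\section{The first coefficients of $Q$}\label{app:Q}

As in Remark~\ref{rem:shift}, let $\lambda_*=0$. For $Nm<n\le Nm+N$ and $x=m$, up
to terms of degree at least two in $(u,v)$,
\[
\tilde b_n=c_n+c_n^{(1)}\frac uN,\qquad
\frac{q_n-\lambda}{\omega_n}
=d_n+\Bigl(d_n^{(1)}+\frac\alpha2d_n\Bigr)\frac uN-\frac v{N^\alpha}.
\]
Let $\Delta_t$ be the discriminant of the periodic matrix with entries
$c_n+tc_n^{(1)}$ and $d_n+t(d_n^{(1)}+\frac\alpha2d_n)$. The root $E(t)$ of
$\Delta_t(E)=2\varepsilon$ near zero is a simple eigenvalue of this matrix on the
sequences with $g_{n+N}=\varepsilon g_n$. First order perturbation theory gives
$E'(0)=\kappa$. Hence $\partial_t\Delta_t(0)=-\kappa\Delta'(0)$ at $t=0$. To first
order,
\[
\tr\mathcal T=\varepsilon\Delta_{u/N}(vN^{-\alpha})=2+Av-Bu .
\]
On the other hand, $G^{[1]}-G$ has no terms of degree less than two, and
$\tr(UC_0)=1$. By \eqref{eq:C0}, $\tr\mathcal T=\tr P_Q=2+Q$ to first order. This
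proves \eqref{eq:AB}.

Now let $\kappa=0$ and $v=0$. Write
\[
\mathcal T=U+u\mathcal T_1+u^2\mathcal T_2+\cdots,\qquad G=I+uX+\cdots,\qquad
Q=\mu'u^2+\cdots .
\]
Since $\tr\mathcal T_1=-B=0$, the limit \eqref{eq:mu} exists and equals
$\tr\mathcal T_2-[\mathcal T_1]_{11}$. At order $u$, the identity
$(G^{[1]})^{-1}\mathcal TG=P_Q$ reads $\mathcal T_1+UX-XU=0$. Its upper left entry
gives $X_{21}=-[\mathcal T_1]_{11}$. Moreover,
$G(G^{[1]})^{-1}=I+u^2X+O(u^3)$. Taking traces at order $u^2$, we obtain
\[
\mu'=\tr\mathcal T_2+\tr(XU)=\tr\mathcal T_2+X_{21}=\mu .
\]

\section{Constants for the two-periodic family}\label{app:family}

For \eqref{eq:family} we have $N=2$ and
\[
\Delta(E)=\frac{(E-1)^2-c_1^2-c_2^2}{c_1c_2},\qquad \Delta'(0)=-\frac2{c_1c_2}.
\]
The eigenvalues of $H(\theta)$ are $1\pm|c_1+c_2e^{i\theta}|$.

If $|c_1-c_2|=1$, then \eqref{eq:edge} holds with $\varepsilon=-1$. Here
$\kappa=\alpha/2$ and $N_+=1$, which gives \eqref{eq:i-const}. If $c_1+c_2=1$, then
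\eqref{eq:edge} holds with $\varepsilon=1$ for the matrix with entries $b_n,-q_n$.
For that matrix $\kappa=-\alpha/2$ and $N_+=0$.

Let $\alpha=1$. In both cases $(\lambda_*-q_n)/\omega_n$, computed for the matrix
that satisfies \eqref{eq:edge}, is a constant of modulus one. Also
$\tilde b_n=c_n\bigl(1+\frac1{8n^2}+O(n^{-4})\bigr)$. Therefore
$T_m(\lambda_*)=U+O(m^{-2})$, and
\[
\tr T_m(\lambda_*)=\varepsilon\,
\frac{1-\tilde b_{2m+1}^2-\tilde b_{2m+2}^2}{\tilde b_{2m+1}\tilde b_{2m+2}}
=2-\frac{\varepsilon}{16c_1c_2m^2}+O(m^{-3}).
\]
Thus $\mu=-\varepsilon/(16c_1c_2)$. For $|c_1-c_2|=1$ this is positive. For
$c_1+c_2=1$ we get
\[
-\mu-\frac14=\frac{(c_1-c_2)^2}{16c_1c_2}.
\]

\begin{thebibliography}{99}
\bibitem{DN} D.~Damanik and S.~Naboko, The case of critical coupling in a class of
unbounded Jacobi matrices exhibiting a first-order phase transition,
arXiv:math/0605593.
\bibitem{FF} N.~Fr\"oman and P.~O.~Fr\"oman, \emph{JWKB Approximation:
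Contributions to the Theory}, North-Holland, 1965.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.
\bibitem{JN} J.~Janas and S.~Naboko, Spectral analysis of selfadjoint Jacobi
matrices with periodically modulated entries, \emph{J. Funct. Anal.} 191 (2002),
318--342.
\bibitem{Kel} W.~Kelley, Asymptotic analysis of solutions in the ``double root''
case, \emph{Comput. Math. Appl.} 28 (1994), 167--173.
\bibitem{LN} P.~D.~Lax and L.~Nirenberg, On stability for difference schemes: a
sharp form of G\aa rding's inequality, \emph{Comm. Pure Appl. Math.} 19 (1966),
473--492.
\bibitem{LBC} J.~Li, D.~Braak and Q.-H.~Chen, Critical spectrum of the anisotropic
two-photon quantum Rabi model, arXiv:2412.20437.
\bibitem{LT} F.~Luef and G.~Teschl, On the finiteness of the number of eigenvalues
of Jacobi operators below the essential spectrum, \emph{J. Difference Equ. Appl.}
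10 (2004), 299--307.
\bibitem{NPS} S.~Naboko, I.~Pchelintseva and L.~O.~Silva, Discrete spectrum in a
critical coupling case of Jacobi matrices with spectral phase transitions by
uniform asymptotic analysis, \emph{J. Approx. Theory} 161 (2009), 314--336;
arXiv:0803.3288.
\bibitem{Olv} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic
Press, 1974.
\bibitem{Roz} G.~V.~Rozenblum, Near-similarity of operators and the spectral
asymptotic behavior of pseudodifferential operators on the circle, \emph{Tr. Mosk.
Mat. Obs.} 36 (1978), 59--84.
\bibitem{Sch} K.~M.~Schmidt, Critical coupling constants and eigenvalue asymptotics
of perturbed periodic Sturm--Liouville operators, \emph{Comm. Math. Phys.} 211
(2000), 465--485.
\bibitem{Sea} M.~J.~Seaton, Quantum defect theory, \emph{Rep. Prog. Phys.} 46
(1983), 167--257.
\bibitem{See} R.~T.~Seeley, Complex powers of an elliptic operator, \emph{Proc.
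Sympos. Pure Math.} 10 (1967), 288--307.
\bibitem{Sim} S.~Simonov, An example of spectral phase transition phenomenon in a
class of Jacobi matrices with periodically modulated weights, \emph{Oper. Theory
Adv. Appl.} 174 (2007), 187--203; arXiv:1003.3597.
\bibitem{ST1} G.~\'Swiderski and B.~Trojan, Orthogonal polynomials with
periodically modulated recurrence coefficients in the Jordan block case,
arXiv:2008.07296.
\bibitem{ST2} G.~\'Swiderski and B.~Trojan, Orthogonal polynomials with
periodically modulated recurrence coefficients in the Jordan block case II,
arXiv:2107.11154.
\bibitem{SZ} G.~\'Swiderski and L.~Zieli\'nski, Spectral transitions in some Rabi
models, arXiv:2603.08834.
\end{thebibliography}
\end{document}
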